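\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Sums of powers of degrees in a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ with degrees $d_1,\ldots,d_v$, put $P_p(G)=\sum d_i^p$. The graphs with $v$ vertices and $e$ edges that maximize $P_2$ were determined by \'Abrego, Fern\'andez-Merchant, Neubauer, and Watkins. For integers $p\ge3$, Reiher and Wagner found the maximum asymptotically.

We solve the problem exactly for every real $p>2$ and all $v$ and $e$. Every maximizer is one of four explicit graphs: the quasi-star, the quasi-complete graph, or one of two further graphs. For each $p>2$, all four are needed. The same graphs give the exact maximum number of stars of any fixed size, and they settle the problem for connected graphs. The proof applies to $\sum f(d_i)$ whenever the successive differences of $f$ are nonnegative, increasing, convex, and log-concave.
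\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\G(v,e)$ for the class of simple graphs of order $v$ and size $e$. For a real function $f$ and a graph $G$ with degrees $d_1,\ldots,d_v$, let $P_f(G)=\sum f(d_i)$, and write $P_p$ when $f(x)=x^p$. We answer two questions for every real $p>2$:
\begin{enumerate}
\item How large can $P_p$ be on $\G(v,e)$?
\item Which graphs attain this value?
\end{enumerate}
A graph that maximizes the sum under discussion is called \emph{optimal}. Graphs are considered up to isomorphism.

Two special graphs govern the case $p=2$. Let $k,t$ be the integers with
\begin{equation}\label{eq:kt}
e=\binom{k+1}{2}+t,\qquad 0\le t\le k .
\end{equation}
The \emph{quasi-complete} graph $\QC(v,e)$ has a clique on $k+1$ vertices, and its remaining $t$ edges join one further vertex to this clique. The \emph{quasi-star} $\QS(v,e)$ is the complement of $\QC(v,\binom v2-e)$. The following results are the closest to ours.

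\begin{description}
\item[Ahlswede and Katona \cite{AK}.] At least one of $\QS(v,e)$ and $\QC(v,e)$ is optimal for $P_2$.
\item[\'Abrego, Fern\'andez-Merchant, Neubauer, and Watkins \cite{AFNW}.] The optimal graphs for $P_2$ lie in a list of six explicit graphs, with exact conditions for each to be optimal. In particular \cite[Corollary 1]{AFNW}, the quasi-star is optimal if $e\le\frac12\binom v2-(1-\frac{\sqrt2}{2})v$.
\item[Reiher and Wagner \cite{RW}.] For each integer $p\ge2$, the maximum of $P_p$ on $\G(v,e)$ is
\[
\max\{\gamma^{(p+1)/2},\ \eta+(1-\eta)\eta^p\}\,v^{p+1}+O(v^p),
\qquad \gamma=e\big/\tbinom v2,\quad \eta=1-\sqrt{1-\gamma}.
\]
\end{description}

The two expressions in the last formula come from the quasi-complete graph and the quasi-star. However, Reiher and Wagner found by computer that neither graph is optimal for $(p,v,e)=(3,13,61)$; see \cite[Remark 1.6]{RW}. An exact theorem therefore needs other graphs.

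Our main result, Theorem \ref{thm:main}, shows that two more graphs suffice for all $p>2$, $v$, and $e$. It extends the classification in \cite{AFNW} from squares to all higher real powers, and it replaces the estimate in \cite{RW} by an exact value. Theorem \ref{thm:compare} compares the four graphs, and Theorem \ref{thm:density} shows that none can be omitted. In fact, for a positive proportion of all values of $e$, neither of the two classical graphs is optimal. We do not treat the range $1<p<2$.

We close the introduction with other related work. The six graphs for $p=2$ go back to Byer \cite{By} and to Peled, Petreschi, and Sterbini \cite{PPS}. Kenyon, Radin, Ren, and Sadun \cite{KRRS} obtained the asymptotic maximum for integers $p\le30$, and Cairncross and Mubayi \cite{CM} corrected a step in \cite{RW}.

Exact results for higher powers are known for very sparse graphs. After work of Ismailescu and Stefanica \cite{IS} on integer powers, Apollonio \cite{Ap} proved that the quasi-star is optimal when $e\le v-1$, for a class of functions containing $x^p$ for all real $p\ge2$. Tomescu \cite{To} treated connected graphs with $e\le2v-3$. Xu and Wu \cite{XW} obtained exact results for certain convex functions, including negative powers. Zhang, Wang, and Zhang \cite{ZWZ} state a characterization of the optimal connected graphs for $p=3$, so we claim no priority for that case of Corollary \ref{cor:connected}.

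For any convex $f$, an optimal graph can be computed by dynamic programming \cite{DLMO}. Graphs with the shape of our graph $\QH$ below also occur in the work of Dimitrov, Wang, Ali, and \v Skrekovski \cite{DWAS} on a different invariant, the $\sigma$-irregularity.

\section{Statements of the main results}

\subsection{Admissible functions and threshold graphs}

Let $N=v-1$ and $g(x)=f(x)-f(x-1)$ for $1\le x\le N$. We call $f$ \emph{admissible} if $g$ is nonnegative and nondecreasing, and
\[
g(x-1)+g(x+1)\ge2g(x),\qquad g(x-1)\,g(x+1)\le g(x)^2\qquad(1<x<N).
\]
That is, $g$ is convex and log-concave. If $g$ is also strictly increasing and strictly convex, then $f$ is \emph{strictly admissible}.

For $f(x)=x^p$ we have $g(x)=\int_{x-1}^xpy^{p-1}\,dy$. This is a convolution of log-concave functions, so it is log-concave. Hence $x^p$ is strictly admissible for $p>2$, and admissible for $p=2$. The exponential $b^x$ is strictly admissible for $b>1$. For an integer $s\ge2$, the function $\binom xs$ is admissible, since $g(x)=\binom{x-1}{s-1}$.

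Let $T_N=\{(x,y):1\le x\le y\le N\}$. The \emph{cell} $(x,y)$ lies in row $x$ and column $y$, and it stands for the edge $\{x,y+1\}$. Cells are ordered lexicographically, and the words ``first'' and ``last'' refer to this order. A \emph{diagram} is a subset of $T_N$ that is closed under decreasing coordinates within $T_N$. Diagrams represent the threshold graphs on $v$ vertices. For a set $X$ of cells, define its \emph{weight} and its \emph{coordinate sum} by
\[
\wt(X)=\sum_{(x,y)\in X}\bigl(g(x)+g(y)\bigr),\qquad \sigma(X)=\sum_{(x,y)\in X}(x+y).
\]

The next two lemmas are standard in substance. The first is the version for general $f$ of \cite[Lemmas 1 and 2]{AFNW}; see also \cite{Ap}. The second is a form of Karamata's inequality.

\begin{lemma}\label{lem:weight}
The graph $G$ of a diagram $X$ satisfies $P_f(G)=vf(0)+\wt(X)$. If $g$ is strictly increasing, then every optimal graph is the graph of a diagram.
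\end{lemma}

\begin{lemma}\label{lem:spread}
Let $g$ be strictly increasing and strictly convex, and let $X\ne Y$ be diagrams of the same size. Suppose that, for some integers $1\le\alpha\le\beta\le N$, all coordinates of cells of $X\setminus Y$ lie in $[\alpha,\beta]$, and no coordinate of a cell of $Y\setminus X$ lies strictly between $\alpha$ and $\beta$. If $\sigma(Y)\ge\sigma(X)$, then $\wt(Y)>\wt(X)$.
\end{lemma}

\subsection{Optimal graphs}

Let $k,t$ be as in (\ref{eq:kt}), and let $w=v-1-k$. If $w=0$, the only graph is $K_v$. Otherwise write $t=aw+r$ with $0\le r<w$.

The \emph{hub graph} $\QH(v,e)$ is formed from a clique on $k+1$ vertices and $w$ outside vertices. Join $a$ clique vertices to all of the outside vertices, and one more clique vertex to $r$ of them.

The graph $\QT(v,e)$ is defined only when $t=k-2\ge1$. It is $K_{k+2}$ with the edges of a triangle deleted, together with isolated vertices.

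With multiplicities in brackets, the degrees are as follows:
\[
\begin{array}{ll}
\QC(v,e):& (k+1)^{[t]},\ k^{[k+1-t]},\ t^{[1]},\ 0^{[w-1]},\\[2pt]
\QH(v,e):& (v-1)^{[a]},\ (k+r)^{[1]},\ k^{[k-a]},\ (a+1)^{[r]},\ a^{[w-r]},\\[2pt]
\QT(v,e):& (k+1)^{[k-1]},\ (k-1)^{[3]},\ 0^{[w-1]}.
\end{array}
\]
We call $\QS(v,e)$, $\QC(v,e)$, $\QH(v,e)$, and (when it is defined) $\QT(v,e)$ the \emph{candidates}. Some of them may coincide.

\begin{theorem}\label{thm:main}
Let $v\ge1$ and $0\le e\le\binom v2$.
\begin{enumerate}
\item If $f$ is strictly admissible, and in particular if $f(x)=x^p$ with $p>2$ real, then the optimal graphs in $\G(v,e)$ are exactly the candidates with the largest value of $P_f$.
\item If $f$ is admissible, then
\[
\max_{G\in\G(v,e)}P_f(G)=\max\{P_f(\QS),\,P_f(\QC),\,P_f(\QH),\,P_f(\QT)\},
\]
where the last term is omitted if $\QT(v,e)$ is not defined.
\end{enumerate}
\end{theorem}

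For example, $\QH(13,61)$ has degrees $12^{[3]},10^{[8]},3^{[2]}$ and $P_3=13238$. This is the graph that Reiher and Wagner found by computer.

\begin{corollary}\label{cor:stars}
For all $s\ge2$, $v$, and $e$, the largest number of copies of $K_{1,s}$ in a graph of $\G(v,e)$ is attained by a candidate.
\end{corollary}

\begin{corollary}\label{cor:connected}
Let $f$ be strictly admissible and $1\le v-1\le e\le\binom v2$. Every graph that maximizes $P_f$ among the connected graphs in $\G(v,e)$ is the join of one vertex with a candidate in $\G(v-1,e-v+1)$.
\end{corollary}

Log-concavity cannot be dropped from Theorem \ref{thm:main}. Take $(v,e)=(20,167)$ and the increasing convex function $g(x)=x+2\max\{x-17,0\}$. From $K_{19}$ delete the four edges of a triangle with a pendant edge, and add an isolated vertex. The resulting value of $P_f$ exceeds those of $\QS$, $\QC$, and $\QH$ by $24$, $1$, and $29$, and $\QT$ is not defined.

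\subsection{Comparing the candidates}

For given $f,v,e$, one finds the optimal graphs by evaluating at most four explicit sums. Some comparisons do not depend on $f$.

\begin{theorem}\label{thm:compare}
Let $f$ be strictly admissible.
\begin{enumerate}
\item If $\QS(v,e)$ is optimal for $P_2$, then it is the only optimal graph for $P_f$. In particular, this holds for $e\le\frac12\binom v2-(1-\frac{\sqrt2}2)v$.
\item If $2\le t\le w$, then $P_f(\QH)>P_f(\QC)$.
\item If $\QT(v,e)$ is defined, then $P_f(\QT)>P_f(\QC)$.
\end{enumerate}
\end{theorem}

\subsection{Density}

Say that one of the four constructions \emph{wins} if its value is strictly larger than the value of each of the others.

\begin{theorem}\label{thm:density}
For each real $p>2$ there is $c>0$ such that the following holds for $P_p$ and all large $v$. Each of $\QS$, $\QC$, and $\QH$ wins for at least $cv^2$ values of $e$, and $\QT$ wins for at least $cv$ values of $e$.
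\end{theorem}

\section{Proofs of Lemmas \ref{lem:weight} and \ref{lem:spread}}

Insert the edges of a diagram in lexicographic order. The edge $\{x,y+1\}$ is the $y$th edge at the vertex $x$ and the $x$th edge at the vertex $y+1$. So it increases $P_f$ by $g(x)+g(y)$.

Now label an optimal graph so that $d_1\ge\cdots\ge d_v$. Suppose that $i<j$ and that $z\ne i$ is adjacent to $j$ but not to $i$. Replacing $zj$ by $zi$ increases $P_f$ by $g(d_i+1)-g(d_j)>0$, which is impossible. Hence the edges form a diagram. This proves Lemma \ref{lem:weight}.

For Lemma \ref{lem:spread}, choose an increasing affine function $\ell$ that equals $g$ at $\alpha$ and $\beta$, exceeds $g$ between them, and is less than $g$ elsewhere. Then
\[
\wt(Y\setminus X)\ge\sum_{Y\setminus X}(\ell(x)+\ell(y))\ge\sum_{X\setminus Y}(\ell(x)+\ell(y))\ge\wt(X\setminus Y).
\]
Equality throughout would put both differences inside the chain $\{(\alpha,\alpha),(\alpha,\beta),(\beta,\beta)\}$. But a cell of $X\setminus Y$ and a cell of $Y\setminus X$ are incomparable coordinatewise. This proves Lemma \ref{lem:spread}.

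\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:stars} and \ref{cor:connected}}

Given $k\le N$, the \emph{strip} is the set of cells with $x\le k<y\le N$. For $0\le t\le k(N-k)$, let $H(N,k,t)$ consist of $T_k$ and the first $t$ cells of the strip. With $k,t$ as in (\ref{eq:kt}), the candidates have these diagrams:
\[
\begin{array}{ll}
\QS:&\text{the first $e$ cells of }T_N,\\
\QC:&T_k\text{ and the first $t$ cells of column }k+1,\\
\QH:&H(N,k,t),\\
\QT:&T_{k+1}\text{ without its last three cells}.
\end{array}
\]

As in \cite{AFNW}, we use induction on the number of vertices. We remove an isolated or a dominating vertex, as is done for graphons in \cite{RW}. The work lies in the following four lemmas, which are proved in Sections \ref{sec:hubiso}--\ref{sec:dom}. In all four, $f$ is strictly admissible, and ``optimal'' means of largest weight among the diagrams in $T_N$ of the same size.

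\begin{lemma}\label{lem:hubiso}
If $H(N-1,k,t)$ is optimal and $t\le k$, then it is a candidate in $T_N$.
\end{lemma}

\begin{lemma}\label{lem:stariso}
If a quasi-star diagram of $T_{N-1}$ is optimal, then it is a candidate in $T_N$.
\end{lemma}

\begin{lemma}\label{lem:hubdom}
If $H(N,k,t)$ is optimal and $t>k$, then it is a quasi-star diagram of $T_N$.
\end{lemma}

\begin{lemma}\label{lem:cliquedom}
Let $k<N$, and let $B$ consist of either
\begin{enumerate}
\item[(i)] the last $z$ cells of column $k$, where $1\le z\le k-3$, or
\item[(ii)] the last $z=3$ cells of $T_k$, where $k\ge5$.
\end{enumerate}
Then the union of $T_k\setminus B$ with row $1$ of $T_N$ is not optimal.
\end{lemma}

Let $f$ be strictly admissible and let $X\subseteq T_N$ be an optimal diagram. We show that $X$ is a candidate. This is clear for $N\le1$.

If $(1,N)\notin X$, then $X$ is an optimal diagram in $T_{N-1}$, so it is a candidate there. The diagrams of $\QC$ and $\QT$ remain candidates in $T_N$. Lemmas \ref{lem:hubiso} and \ref{lem:stariso} cover the other two cases.

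If $(1,N)\in X$, delete row $1$ and subtract $1$ from all coordinates. The resulting diagram $X'\subseteq T_{N-1}$ is optimal for the strictly admissible function $f(x+1)$, so it is a candidate. If $X'$ is a quasi-star, so is $X$. If $X'=H(N-1,k',t')$, then $X=H(N,k'+1,t'+N-1-k')$. This is either a hub graph or, by Lemma \ref{lem:hubdom}, a quasi-star. The quasi-complete diagrams with $t'\le1$ are included in this case. In the remaining cases, $X$ has the form in Lemma \ref{lem:cliquedom} for some $k\le N$. That lemma forces $k=N$, and then $X$ is $\QC$ or $\QT$. Part 1 is proved.

For part 2, we may assume that $g$ is not identically zero. Let $g(x_0)$ be its first positive value. Replace $g(x)$ by $g(x_0)\epsilon^{x_0-x}$ for $x<x_0$, and then multiply every $g(x)$ by $(1+\epsilon)^x$. For small $\epsilon>0$ this defines a strictly admissible function. Apply part 1 and let $\epsilon\to0$. This completes the proof of Theorem \ref{thm:main}.

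Corollary \ref{cor:stars} is the case $f(x)=\binom xs$. For Corollary \ref{cor:connected}, let $x$ be a vertex of largest degree in a connected maximizer. If $x$ is not dominating, there is an induced path $xyz$. Replacing $yz$ by $xz$ keeps the graph connected and increases $P_f$. So $x$ is dominating, and the rest of the graph is optimal for the function $d\mapsto f(d+1)$. Now apply Theorem \ref{thm:main}.

\section{Proof of Lemma \ref{lem:hubiso}}\label{sec:hubiso}

Put $w=N-1-k$. If $w\le1$, the diagram is quasi-complete, and if $t\le w$, it equals $H(N,k,t)$. Otherwise write $t=aw+r$ with $a\ge1$ and $1\le r\le w$. Moving the cell $(a+1,k+r)$ to $(1,N)$ cannot increase the weight. Hence
\[
g(a+1)-g(1)\ge g(N)-g(N-1)=:c .
\]
Now stack the columns of the strip, in order, in column $k+1$. This is possible because $t\le k$. A cell from column $k+1+l$, where $l\ge1$, loses at most $lc$ in its second coordinate. Its first coordinate increases by at least $la+1$, and by convexity this gains more than $l(g(a+1)-g(1))\ge lc$. So the weight increases, a contradiction.

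\section{Proof of Lemma \ref{lem:stariso}}

We use the following remark here and in Section \ref{sec:dom}. Subtracting a constant $C\ge0$ from $g$ does not affect comparisons between diagrams of the same size. Moreover, $g-C$ is log-concave where it is positive, because the subtraction increases $g(x)^2-g(x-1)g(x+1)$ by $C(g(x-1)+g(x+1)-2g(x))\ge0$.

Put $K=N-1$. Suppose that $X$ is a quasi-star diagram of $T_K$ that is optimal in $T_N$ but is not a candidate there. Let $a$ be its last nonempty row. Then $a\ge2$. Put $S=N-a$, and let row $a$ have $\rho=S-u$ cells, where $0\le u<S$. The set $T_K\setminus X$ has
\[
j=\binom S2+u
\]
cells. If $j\le2$ then $X$ is $\QC$, and if $j=3$ then $X$ is $\QT$. So $j\ge4$ and $S\ge3$.

Move the last $\min\{a-1,\rho\}$ cells of row $a$ to column $N$. The coordinate sum increases by $u$ per cell if $a-1\le\rho$, and by $S+1-a$ per cell otherwise. By Lemma \ref{lem:spread}, we must have
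\begin{equation}\label{eq:aS}
a\ge S+2,
\end{equation}
and so the move takes all of row $a$.

In this section, the \emph{depth} of a coordinate $x$ is $N-x$. The functions
\[
\Phi(i)=g(N)-g(N-i),\qquad \varphi(t)=g(a)-g(a-t)=\Phi(S+t)-\Phi(S)
\]
are increasing and concave, and they vanish at $0$. Since the move does not increase the weight,
\begin{equation}\label{eq:rowmove}
\frac1\rho\sum_{t=a-\rho}^{a-1}\varphi(t)\ \ge\ D:=\frac1\rho\sum_{i=u+1}^S\Phi(i).
\end{equation}
In particular $g(a)\ge D\ge(S+1)\Phi(S)/(2S)$. By convexity, $g(a+L)-g(a)\le L\Phi(S)/S$ for $0\le L\le S$. Therefore
\begin{equation}\label{eq:ratio}
\frac{g(a+L)}{g(a)}\le1+\frac{2L}{S+1}\qquad(0\le L\le S).
\end{equation}

Let $Z$ be the quasi-complete diagram with $|Z|=|X|$. We obtain a contradiction by showing that $\wt(Z)>\wt(X)$.

\subsection{$j\le K$}

Here $Z$ is $T_K$ without the last $j$ cells of column $K$. Put $s=S-1$. Let $c_i$ be the number of coordinates of depth $i$ in $Z$, minus the number in $X$. Then $\sum c_i=0$, $c_i>0$ for $1<i<S$, and $c_i\le0$ for $i>S$.

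Take any $q\in(0,1)$ with $q^s\le(s+2)/(3s+2)$. By (\ref{eq:ratio}), $q^s\le g(a)/g(K)$. So there are $C\ge0$ and $C'>0$ such that $g(N-i)=C+C'q^{i-1}$ for $i=1$ and $i=S$. By log-concavity of $g-C$, the left side is at least the right side for $1<i<S$, and at most the right side for $i>S$. Thus
\[
\wt(Z)-\wt(X)\ge C'\sum_i c_iq^{i-1}=\frac{C'}{1-q}\,\Psi(u),
\]
where
\[
\Psi(u)=(s+1)(1-q^s)+uq^s(1-q)+q^j-q^u-j(1-q),\qquad j=\binom{s+1}2+u .
\]
This function is concave in $u$. It therefore suffices to prove positivity at the smallest possible $u$ and at $u=s$. For $s\le4$ we choose $q$ as follows. (For $s=2$, the condition $j\ge4$ gives $u\ge1$.)
\[
\begin{array}{c|c|l|l}
s&q&\text{smallest }u&u=s\\ \hline
2&0.7&\Psi(1)=0.0171&\Psi(2)=0.00207\\
3&0.768&\Psi(0)=0.00125\ldots&\Psi(3)=0.0553\ldots\\
4&0.8&\Psi(0)=0.0593\ldots&\Psi(4)=0.1140\ldots
\end{array}
\]
For $s\ge5$ take $q=3^{-1/s}$. From $1-\exp(-x)\le2x/(2+x)$ for $x\ge0$, and $\ln3<1.1$, we get $1-q\le1.1/(s+0.55)$. Hence
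\[
\Psi_0:=\tfrac23(s+1)-1-\tbinom{s+1}2(1-q)\ge\tfrac23(s+1)-1-0.55(s+0.45)>\tfrac7{60}(s-5).
\]
Now $\Psi(0)>\Psi_0$ and $\Psi(s)>\Psi_0+\frac23(1-s(1-q))$. The last summand is positive for $s=5$, and exceeds $-1/15$ for all $s$. So both values are positive.

\subsection{$j>K$}

By (\ref{eq:aS}), $\binom{S+1}2>j>K\ge2S+1$. So $S\ge5$ and $a\ge7$.

The set $T_K\setminus Z$ consists of the complete columns of depths $1,\ldots,w$, where $w\ge1$, and the last $b'$ cells of the column of depth $W=w+1$, where $0\le b'\le K-W$. The columns of depths $1,\ldots,S-1$ have more than $j$ cells in all, so $w<S-1$. Counting cells gives
\begin{equation}\label{eq:count}
aw+b'=\binom{S-w}2+u .
\end{equation}
Since $a-u\ge3$, it follows that $L:=S-W\ge2$. Put $\Delta=\Phi(S)-\Phi(W)$, and let $B$ be the mean of $\Phi(i)$ over $W<i<S$. We write $y_+=\max\{y,0\}$.

\subsubsection{An estimate for $B$}

We claim that
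\begin{equation}\label{eq:defect}
0\le2B-\Phi(W)-\Phi(S)\le\Delta/5 .
\end{equation}
The first inequality follows from concavity. For the second, write $g(a+L)/g(a)=\exp(2Lx)$. By log-concavity, $g(a+t)\ge g(a)\exp(2tx)$ for $0<t<L$. Summing the geometric series, we obtain
\begin{align*}
2B-\Phi(W)-\Phi(S)&=g(a)+g(a+L)-\frac2{L-1}\sum_{t=1}^{L-1}g(a+t)\\
&\le\Delta\,\frac{L\coth Lx-\coth x}{L-1}\le\Delta\,\frac{(L+1)x}3 .
\end{align*}
The last step holds because $y\coth y-y^2/3$ decreases for $y>0$, as one sees from the expansion $y\coth y=1+\sum_{n\ge1}2y^2/(y^2+\pi^2n^2)$. Since $S+1\ge L+3$, inequality (\ref{eq:ratio}) gives
\[
2Lx\le\ln3-\ln\frac{L+3}{L+1}\le1.1-\frac2{L+3}.
\]
Thus $2L(L+1)x\le1.1L+0.1\le1.2L$, and (\ref{eq:defect}) follows.

\subsubsection{An estimate for $\varphi$}

Put $E=(a-1)D/(2a-1-\rho)$, so that $E\ge D/2$. Since $\varphi(t)/t$ is nonincreasing, the ratio $\sum\varphi(t)/\sum t$ is at least as large over an initial segment of $\{1,\ldots,a-1\}$ as over a final segment. So (\ref{eq:rowmove}) gives
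\begin{equation}\label{eq:initial}
\sum_{t=0}^{b-1}\varphi(t)\ge\frac{b(b-1)}{a-1}\,E\qquad(0\le b\le a).
\end{equation}
We claim that
\begin{equation}\label{eq:E}
E\ge\frac{\Phi(W)}2+\frac\Delta4+\frac{(u-w)_+\,\Delta}{4L}.
\end{equation}
If $u\ge w$, concavity gives $2D\ge\Phi(u+1)+\Phi(S)\ge\Phi(W)+\Phi(S)+(u-w)\Delta/L$, which is enough.

Suppose that $u<w$. Write $\Phi(i)=ci+\chi(i)$ with $c=\Phi(S)/S$. The function $\chi$ is concave and vanishes at $0$ and $S$, so its mean over $u<i\le S$ is at least $\chi(W)/2$. Hence $2D\ge c(S+1+u)+\chi(W)$. To conclude that $4E\ge c(S+W)+\chi(W)=\Phi(S)+\Phi(W)$, it suffices to have $(2a-2)(S+1+u)\ge(2a-1-\rho)(S+W)$. This is equivalent to
\[
(2a-2)(w-u)\le(S+W)(S-1-u).
\]
By (\ref{eq:count}), the left side is at most $2aw-2w\le(S-w)(S-w-1)$, which is at most the right side. This proves (\ref{eq:E}).

\subsubsection{The comparison}

Write $[i,i']$ for the cell whose coordinates have depths $i\le i'$, and call $\Phi(i)+\Phi(i')-2B$ its \emph{cost}. Then $\wt(Z)-\wt(X)$ is the cost of $T_K\setminus Z$ minus the cost of $T_K\setminus X$. Cancel from both sets their common cells $[i,i']$ with $i'<S$.

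What remains of $T_K\setminus X$ falls into three groups. The cells with $W<i\le i'<S$ have total cost $0$. The cells with $i\le W$ have nonpositive cost, by (\ref{eq:defect}). The cells $[i,S]$ with $W<i\le u$ have mean cost at most $\Phi(S)-B\le\Delta/2$.

What remains of $T_K\setminus Z$ is the set of cells $[i,S+t]$ with $1\le i\le w$ and $0\le t<a$, together with the cells $[W,S+t]$ with $0\le t<b$, for some $0\le b<a$. By (\ref{eq:defect}), the cost of $[i,S+t]$ is at least $\Phi(i)-\Phi(W)+\varphi(t)-\Delta/5$. The mean of $\Phi(1),\ldots,\Phi(w)$ is at least $\Phi(W)/2$. So (\ref{eq:initial}) and (\ref{eq:E}) give
\begin{equation}\label{eq:final}
\frac{\wt(Z)-\wt(X)}\Delta\ge\left(\frac a{20}+\frac{b(b-1)}{4(a-1)}-\frac b5\right)+\left(\frac{wa(u-w)_+}{4L}-\frac{(u-W)_+}2\right).
\end{equation}
The inequality is strict if $b\ge2$, because $E>\Delta/4$.

The first bracket has the sign of $5b^2-(4a+1)b+a(a-1)$. For $a\ge8$ this quadratic in $b$ has negative discriminant. For $a=7$ it equals $(5b-14)(b-3)$, which is positive at all integers except $b=3$, where it vanishes. So it remains to show that the second bracket is nonnegative.

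We may assume that $u>W$. Since $(u-W)/(u-w)\le(L-1)/L$, it suffices to show that $wa\ge2(L-1)$. This follows from (\ref{eq:aS}) if $w\ge2$ or $S\le8$. If $w=1$ and $S\ge9$, then $u\ge3$ and $b'\le a+S-3$, and (\ref{eq:count}) gives
\[
2a\ge\binom{S-1}2+6-S\ge4(S-3)=4(L-1).
\]
This completes the proof of Lemma \ref{lem:stariso}.

\section{Proofs of Lemmas \ref{lem:hubdom} and \ref{lem:cliquedom}}\label{sec:dom}

\subsection{Comparison with the quasi-star}\label{sec:setup}

We start afresh with the notation. In both lemmas, let $X$ be the given diagram, and let $Q$ be the quasi-star diagram of $T_N$ with $|Q|=|X|$. We assume that $X$ is optimal and $X\neq Q$, and derive a contradiction. (In Lemma \ref{lem:cliquedom}, $X\ne Q$ holds because $X$ contains $(3,3)$ but not $(2,N)$.) Put $w=N-k$ and $\omega=w-1$. The \emph{depth} of a coordinate $x$ is now $k+1-x$, and we write $g_i=g(k+1-i)$.

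Let $\eta+1$ be the last nonempty row of $Q$. Since $Q$ has no more nonempty rows than $X$, we have $m:=k-\eta\ge1$. Let row $\eta+1$ of $Q$ miss $u$ cells of $T_k$ and contain $h$ cells of the strip. Then $0\le u<m$ and $uh=0$. The set $R=T_k\setminus Q$ has
\[
n=\binom m2+u\ge1
\]
cells. Among their $2n$ coordinates, depth $i\ge1$ occurs $\nu_i$ times, where
\begin{equation}\label{eq:nu}
\nu_i=m+1\ \ (i\le u),\qquad \nu_i=m\ \ (u<i<m),\qquad \nu_m=u,\qquad \nu_i=0\ \ (i>m).
\end{equation}
Let $A=\frac1{2n}\sum\nu_ig_i$, so that the cells of $R$ have mean weight $2A$. If $h>0$, then $u=0$, and convexity gives $g_m+g_0\ge2A$. Thus
\begin{equation}\label{eq:lastrow}
\text{every strip cell in row $\eta+1$ of $Q$ has weight at least $2A$.}
\end{equation}

To compare coordinate sums, call $x+y-k-2-\eta$ the \emph{level} of the cell $(x,y)$. A cell with depths $i,i'$ has level $m-i-i'$, so the total level of $R$ is $-u(u+1)/2$. The strip cell $(x,k+1+l)$ has level $x-1+l-\eta$. Hence the strip cells in row $\eta+1$ have nonnegative level. If $\eta\ge1$, the strip cells in rows $2,\ldots,\eta$ have total level $(\eta-1)w(\omega-\eta)/2$.

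In both lemmas, $X\setminus Q\subseteq R$, and the cells of $Q\setminus X$ satisfy $x\le\eta+1$ and $y\ge k$. Lemma \ref{lem:spread}, with the interval $[\eta+1,k]$, therefore gives
\begin{equation}\label{eq:sigma}
\sigma(Q)<\sigma(X).
\end{equation}

\subsection{Proof of Lemma \ref{lem:hubdom}}

Since $k<t\le kw$, we have $w\ge2$. Let $a$ be the last row of $X$ that meets the strip, and let it have $r$ cells there, where $1\le r\le w$. Column $k+1$ misses $k+1-a$ cells, and $X$ has $t-a\ge k+1-a$ cells beyond that column.

Subtract $a-1$ from all coordinates, and from $k$ and $N$. Row $a$ becomes row $1$, and the earlier rows are complete in both $X$ and $Q$. We use Section \ref{sec:setup} in the new coordinates. We also normalize $g$ so that $g(1)=0$ and $g(k+1)=1$. Note that $X$ has at least $k$ cells beyond column $k+1$.

The plan is to compare $X$ with $Q$, and with the diagram obtained by filling column $k+1$. One of the two will be heavier than $X$.

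\subsubsection{The inequality $m\ge\omega+2$}

By (\ref{eq:sigma}) and the levels computed above, $\eta\ge1$ and
\begin{equation}\label{eq:lin}
u(u+1)<(\eta-1)w(\eta-\omega)+(w-r)(2\eta-\omega-r).
\end{equation}
Also, counting the cells of $Q\setminus X$,
\begin{equation}\label{eq:n}
n=(\eta-1)w+(w-r)+h .
\end{equation}
Suppose that $m\le w$, and put $s=2\eta-\omega-2$. Then (\ref{eq:n}) gives $sw/2+(w-r)\le u\le\omega$, so $s\le1$. If $s<0$, both terms on the right of (\ref{eq:lin}) are nonpositive. If $s\in\{0,1\}$, the second term is at most $2(w-r)\le2u-sw$. The first term is then nonpositive unless $s=\omega=1$, in which case it equals $sw$. So the right side of (\ref{eq:lin}) is always at most $2u\le u(u+1)$, a contradiction. Hence $m\ge\omega+2$.

\subsubsection{Consequences of $\wt(X)\ge\wt(Q)$}

Define
\[
\beta_l=g_{-l}-1\quad(0\le l\le\omega),\qquad \lambda=\beta_1,\qquad \varepsilon=\frac1\omega\sum_{l=1}^\omega\beta_l,\qquad F=\sum_{i=0}^{k-1}g_i .
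\]
The mean depth of the coordinates of $R$ is $M/2$, where
\[
M=m+\theta,\qquad \theta=\frac{u(u+1)}{2n}.
\]
Define real numbers $L$ and $\delta$ by $A=1-M/(2L)$ and $\delta=L-M$. Then $2A=1+\delta/L$.

By (\ref{eq:lin}), some cell of $Q\setminus X$ lies in rows $1,\ldots,\eta$. Such cells form final segments of rows of the strip, so their mean weight is at least $1+\omega\varepsilon/w$. By (\ref{eq:lastrow}) and $\wt(Q)\le\wt(X)$, their mean weight is at most $2A$. Therefore
\begin{equation}\label{eq:delta}
\delta\ge L\omega\varepsilon/w>0 .
\end{equation}

Next we use convexity. The sequence $\chi_i=g_i-(1-i/L)$ is convex, with $\chi_0=0$ and $\sum\nu_i\chi_i=0$. So $\chi_i/i$ is nondecreasing over $i\ne0$, and it passes from nonpositive to nonnegative values on the support of $\nu$. It follows that $\chi_{-1}\ge0$ and that $\chi_i\ge0$ beyond the support. Since $\nu_i$ is nonincreasing, the unweighted sum of $\chi_i$ over the support is also nonnegative. We have $L>m$, and $\chi_k\ge0$ gives $L\le k$. Consequently
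\begin{equation}\label{eq:F}
\lambda\ge\frac1L,\qquad F\ge\sum_{0\le i\le L}\Bigl(1-\frac iL\Bigr)\ge\frac{L+1}2 .
\end{equation}
As $\beta_l\ge l\lambda$, we have $\varepsilon\ge w\lambda/2$, so (\ref{eq:delta}) gives $\delta\ge\omega/2$.

Now we use log-concavity, which gives $g_{i-1}-g_i\ge\lambda g_i$ for $1\le i\le k$. Put $\tau_i=\sum_{i'\ge i}\nu_{i'}$. The ratio $\tau_i/\nu_i$ is nonincreasing on the support of $\nu$. Indeed, this says that $\tau_{i+1}(1/\nu_{i+1}-1/\nu_i)\le1$, which follows from (\ref{eq:nu}), from $\tau_m=\nu_m$, and from $2n\le m(m+1)$. Chebyshev's sum inequality with weights $\nu_i$ now gives
\[
1-A=\frac1{2n}\sum_{i\ge1}\tau_i(g_{i-1}-g_i)\ge\frac\lambda{2n}\sum_{i\ge1}\tau_ig_i\ge\lambda\,\frac M2\,A .
\]
Thus
\begin{equation}\label{eq:lambda}
2/\lambda\ge M+2\delta\ge2w .
\end{equation}
Log-concavity also gives $\beta_l\le(1+\lambda)^l-1$, so $\omega\varepsilon\le\sum_{i\ge1}\binom w{i+1}\lambda^i$. Each term of this sum is at most $(\omega-1)\lambda/3$ times the preceding one. Using (\ref{eq:lambda}), we get
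\begin{equation}\label{eq:eps}
\varepsilon\le\frac w{2/\lambda-\frac23(\omega-1)}\le\frac w{M+2\delta-\frac23(\omega-1)},
\qquad \rho:=\frac\varepsilon\lambda\le\frac{3w^2}{4(w+1)} .
\end{equation}

\subsubsection{Filling column $k+1$}

Move the last $k$ cells of $X$ beyond column $k+1$ into that column. The new cells have total weight $k+F$. A removed cell in column $k+1+l$ has weight at most $1+\beta_l$, since its row index is at most $1$.

Within the columns $l=1,\ldots,\omega$, the removed cells form an initial segment of row $1$, some complete rows, and possibly a final segment $l=i+1,\ldots,\omega$ of one more row, where $0\le i<\omega$. (Here we use $k>m>r$.) On the initial segment and the complete rows, the mean of $\beta_l$ is at most $\varepsilon$. On the final segment,
\[
\sum_{l=i+1}^\omega(\beta_l-\varepsilon)=i\varepsilon-\sum_{l=1}^i\beta_l\le\Bigl(i-\frac{i(i+1)}{2\rho}\Bigr)\varepsilon\le\frac{5(w-2)}{12}\,\varepsilon .
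\]
To check the last inequality, note that the bracket vanishes for $i=0$. This settles $w=2$. For $w=3$ and $i=1$, the bracket is at most $11/27<5/12$, by (\ref{eq:eps}). For $w\ge4$ we have $\rho\le\rho_0:=\frac{3w}4-\frac35$, and the bracket is at most
\[
\frac{\rho_0-1}2+\frac1{8\rho_0}\le\frac{3w}8-\frac45+\frac5{96}<\frac{5(w-2)}{12}.
\]
Since the move does not increase the weight, we conclude that
\begin{equation}\label{eq:Z}
2wF\le J\varepsilon,\qquad\text{where } J=2wk+\tfrac56(\omega^2-1).
\end{equation}

\subsubsection{The contradiction}

By (\ref{eq:F}) and (\ref{eq:Z}), $J\ge w(L+1)/\varepsilon$. The upper bounds for $\varepsilon$ in (\ref{eq:delta}) and (\ref{eq:eps}) now give $J\ge U(\delta)$ and $J\ge V(\delta)$, where
\[
U(y)=\frac{\omega(M+y)(M+y+1)}y,\qquad V(y)=(M+y+1)\bigl(M+2y-\tfrac23(\omega-1)\bigr).
\]
Put $\xi=(2\omega+1)/18$ and $y_0=\omega-\xi$. The function $U$ decreases on $(0,y_0]$, since $y_0<M$, and $V$ increases on $[y_0,\infty)$. So it suffices to prove that $U(y_0)>J$ and $V(y_0)>J$.

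With $\Pi=(M+\omega)(M+\omega+1)$, direct expansion gives
\[
U(y_0)-\Pi=\frac{2\omega+1}{16\omega-1}M(M+1)-\xi\omega,\qquad
V(y_0)-\Pi=\frac{M+\omega+1}2+\frac\xi2-\xi^2 .
\]
By (\ref{eq:n}) and $k=\eta+m$, we have $2wk\le2n+2w(m+1)$. Hence
\[
J-\Pi\le\frac{(\omega+1)(7-\omega)}6+\psi,\qquad\text{where }\psi=2u-\theta(2m+2\omega+1).
\]
We have $\psi\le(m-3)/2$, with strict inequality for $m\ge4$. Indeed, since $\omega\ge1$,
\[
4n\Bigl(\frac{m-3}2-\psi\Bigr)\ge2(2m-1)u^2-2m(2m-5)u+m(m-1)(m-3).
\]
For $m=3$ the right side is $10u^2-6u\ge0$. For $m\ge4$ its discriminant $4m(6+5m-2m^2)$ is negative.

Since $M\ge m$ and $0<\xi\le\omega/6$, we obtain
\[
V(y_0)-J\ge\frac{5\omega^2-18\omega+30}{36}>0 .
\]
For $U(y_0)>J$ it suffices to show that $\Lambda-\psi>\Gamma$, where
\[
\Lambda=\frac{2\omega+1}{16\omega-1}\,m(m+1),\qquad \Gamma=\frac{21+19\omega-\omega^2}{18}.
\]
The coefficient of $m(m+1)$ exceeds $1/8$, so $\Lambda-(m-3)/2$ increases with $m\ge3$. We have
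\[
\begin{array}{c|cccccc}
(\omega,m)&(1,3)&(2,5)&(3,6)&(4,6)&(5,7)&(\ge6,\,8)\\ \hline
\Lambda-(m-3)/2\ \ge&2.4&3.8&4.7&4.5&5.7&6.5\\
\Gamma\ \le&2.2&3.1&3.9&4.5&5.1&6.2
\end{array}
\]
For $(4,6)$ we use the strictness of the bound on $\psi$. As $m\ge\omega+2$, only $(\omega,m)=(2,4)$ and $(3,5)$ remain. In both cases $\psi$ is largest at $u=1$, and
\[
\frac{100}{31}-\frac17>\frac{55}{18},\qquad \frac{210}{47}-\frac5{11}>\frac{69}{18}
\]
are the required inequalities. Lemma \ref{lem:hubdom} is proved.

\subsection{Proof of Lemma \ref{lem:cliquedom}}

We return to the original coordinates and normalize $g(1)=0$.

\subsubsection{Reductions}

In case (i), column $k$ of $X$ has $c=k-z\ge3$ cells. If $c\le w+2$, move $(x,k)$ to $(2,k+x-2)$ for $3\le x\le c$. This increases the weight, by Lemma \ref{lem:spread}. So $c\ge w+3$.

Suppose next that $z\ge w$. We can move the last $w$ occupied cells of column $k$ to row $2$ of the strip. Alternatively, we can move row $1$ of the strip to column $k$. The gains of these two moves add up to
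\[
w\,g(2)+\sum_{i=1}^w\bigl(g(c+i)-g(c+i-w)\bigr)>0,
\]
so one of them is positive. Hence in case (i) we have $1\le z<w$ and $k\ge z+w+3$.

In case (ii), suppose first that $w=2$. Moving the two strip cells to $(k-1,k-1)$ and $(k-1,k)$ shows that $g_0+g_{-1}\ge g_1+3g_2$. The cells $(k-2,k-1)$ and $(k-2,k)$ have total weight $g_1+g_2+2g_3$, which is smaller. So moving them to row $2$ of the strip increases the weight.

Now let $w=1$. If $k=5$, moving $(3,5)$ to $(2,6)$ increases the weight. Let $k\ge6$. Moving $(1,N)$ to $(k-1,k-1)$ shows that $g_0\ge2g_2$, and then $g_1\ge2g_3$ by log-concavity. Thus
\[
g_1+g_2+2g_3\le2g_1+g_2\le g_0+2g_2\le2g_0 .
\]
So moving $(k-2,k-1)$ and $(k-2,k)$ to $(2,N)$ and $(3,N)$ increases the weight. Hence in case (ii) we have $w\ge3=z$.

\subsubsection{The remaining cases}

We now have $w\ge2$ and $z\le w$ in both cases. Since $X$ has more than $N$ cells, $\eta\ge1$. Let $Y$ be the set of strip cells of $Q$ outside row $1$. Then
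\[
\wt(Q)-\wt(X)=\wt(Y)+\wt(B)-\wt(R),\qquad n=(\eta-1)w+h+z,
\]
and the first identity also holds for total levels.

Suppose that $\eta\le\omega$. Then $Y$ has nonnegative total level. So does $B$: in case (i) we have $m\ge z+4$, and in case (ii) the total level of $B$ is $3(m-3)$, where $m\ge3$ because $X$ has only $k-2$ nonempty rows. This contradicts (\ref{eq:sigma}). Therefore
\[
\eta\ge w,\qquad n\ge w(w-1)+z\ge\binom{w+1}2,\qquad m\ge w+1 .
\]

Moving the last $z$ cells of row $1$ into $B$ cannot increase the weight, so
\[
\sum_{i=0}^{z-1}g(N-i)\ge\wt(B)\ge2\sum_{i=0}^{z-1}g(k-i).
\]
By log-concavity, $g(N-i)/g(k-i)$ is nondecreasing for $0\le i<w$. So the inequality between the outer sums also holds with $w$ in place of $z$. Put $\bar A=(g_1+\cdots+g_w)/w$. It follows that $B$ has mean weight at least $2\bar A$, and that each of the rows $2,\ldots,\eta$ of the strip has mean weight greater than $2\bar A$. In view of (\ref{eq:lastrow}), we get $\wt(Q)>\wt(X)$ whenever $A\le\bar A$.

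The inequality $A\le\bar A$ holds if $w\nu_i\le2n$ for all $i$. By (\ref{eq:nu}), this is so if $u=0$, if $m\ge w+2$, or if $m=w+1$ and $2u\ge w$. When $m=w+1$ we have $u\ge w(w-3)/2+z$. So the only case left is $w=3$, $m=4$, $u=z=1$, and then $\eta=3$ and $h=0$. In this case
\[
\wt(Y)>4(g_1+g_2+g_3)>3g_1+4g_2+4g_3+g_4=\wt(R)-\wt(B),
\]
and again $\wt(Q)>\wt(X)$. Lemma \ref{lem:cliquedom} is proved.

\section{Proofs of Theorems \ref{thm:compare} and \ref{thm:density}}

Let $k,t$ be as in (\ref{eq:kt}) and $w=N-k$. Let $Q$ be the quasi-star diagram, with last nonempty row $\eta+1$, and let $X\ne Q$ be another candidate. The coordinates of $X\setminus Q$ lie in $[\eta+1,k+1]$, and the cells of $Q\setminus X$ satisfy $x\le\eta+1$ and $y\ge k+1$. By Lemma \ref{lem:weight}, $P_2=2\sigma-2e$ on diagrams. So if $Q$ is optimal for $P_2$, then $\sigma(Q)\ge\sigma(X)$, and Lemma \ref{lem:spread} gives $\wt(Q)>\wt(X)$. Part 1 of Theorem \ref{thm:compare} now follows from Theorem \ref{thm:main} and the bound from \cite{AFNW} quoted in Section \ref{sec:intro}.

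If $2\le t\le w$, then $\QH$ arises from $\QC$ by moving $(i,k+1)$ to $(1,k+i)$ for $2\le i\le t$. The graph $\QT$ arises from $\QC$ by moving $(k,k)$ to $(k-1,k+1)$. Lemma \ref{lem:spread} applies to both moves. Theorem \ref{thm:compare} is proved.

We turn to Theorem \ref{thm:density}. Let $v$ be large. For $v^2/10\le e\le v^2/5$, the quasi-star has a linear number of dominating vertices, while the other candidates have boundedly many. So it differs from them, and it wins by Theorem \ref{thm:compare}.

For $0<y<1$ put $s=\sqrt{1-y^2}$. As $y\to1$,
\[
y^{p+1}=1-\tfrac{p+1}2s^2+O(s^4),\qquad 1-s+s(1-s)^p=1-ps^2+O(s^3).
\]
So there is a closed interval $I\subset(\frac12,1)$ of positive length on which
\begin{equation}\label{eq:I}
y^{p+1}>1-s+s(1-s)^p\qquad\text{and}\qquad y^{p-1}(p+2^{1-p})>p .
\end{equation}
Let $y=k/v\in I$. The two sides of the first inequality equal $P_p(\QC)/v^{p+1}$ and $P_p(\QS)/v^{p+1}$, up to $o(1)$. Hence $P_p(\QC)>P_p(\QS)$. If $2\le t\le w$, then $t<k-2$, and $\QH$ wins by Theorem \ref{thm:compare}.

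Now let $k/2\le t\le k$. In $\QH$ the outside vertices have bounded degree, so the $t$ edges not in the clique increase $P_p$ by at most $t(pv^{p-1}+O(1))$. In $\QC$ they increase it by at least
\[
tpk^{p-1}+t^p\ge tk^{p-1}(p+2^{1-p}).
\]
By (\ref{eq:I}), $P_p(\QC)>P_p(\QH)$. So $\QC$ wins if $t\ne k-2$, and $\QT$ wins if $t=k-2$.

There are linearly many $k$ with $k/v\in I$, and each of the two ranges for $t$ has length linear in $v$. This proves Theorem \ref{thm:density}.

\end{document}
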